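\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\X}{\bm{X}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle_\gamma}
\newcommand{\kin}{\kappa_{\rm in}}
\newcommand{\vin}{\varphi_{\rm in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of well-posedness for a planar filament]{A short proof of well-posedness for the classical elastohydrodynamics of a planar filament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the well-posedness theorem of Mori and Ohm for a planar inextensible filament with free ends, governed by Euler--Bernoulli elasticity and resistive force theory. We have two aims: (1) to write the curvature and tension equations as one symmetric identity for the internal force, and (2) to deduce the theorem from this identity by three choices of test function, each handled by the same one-line inequality. The proof uses no elliptic estimate for the tension and no fixed point argument in a function space. It gives global existence, uniqueness, smoothing, and decay at the linear rate for all data of finite bending energy.
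\end{abstract}

\maketitle

\tableofcontents

\setlength{\parskip}{6pt}

\section{Introduction}

The subject of this note is a thin elastic filament which bends in a plane, cannot stretch, and feels the surrounding viscous fluid through the local drag law of resistive force theory \cite{GH}. Mori and Ohm \cite[Theorem 1.1]{MO} showed that its curvature equation is well-posed in $L^2$, locally in time for large data and globally for small data. We give a short proof of that theorem. The applications to periodic forcing and swimming in \cite{MO} are not treated here.

\emph{Aim 1: A formulation without a separate tension problem.}
The difficulty in this model is the tension, which solves an elliptic equation coupled to the curvature. In \cite{MO} the tension is eliminated, size and Lipschitz bounds are derived for it and for the resulting nonlinearity, and these are combined with fractional semigroup estimates in a time-weighted contraction argument. Albritton and Ohm \cite{AO} later proved global well-posedness for large data, also for space curves and closed loops. They too begin with tension estimates and a local theory, and then continue the solution by means of the gradient flow structure. Nonlocal drag laws are studied in \cite{Ohm,Zhou}.

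We keep the tension as an unknown and join it to the shear force in one complex function. The whole system then becomes a single identity with a symmetric bilinear form. Weak formulations of inextensibility are also used in numerical work \cite{MMD}, and the internal force is an unknown in the existence proof of Alouges, Lefebvre-Lepot, Levillain and Moreau \cite{ALLM}, which is based on a chain of rigid links.

\emph{Aim 2: Well-posedness from three test functions.}
Testing the identity with the force gives decay. Testing with its time derivative gives smoothing. Testing with the difference of two forces gives uniqueness. The first two computations apply unchanged to Galerkin approximations, which gives existence. There is no division into large and small data, and no local theory to be continued.

Global existence for large data is not new; besides \cite{AO,ALLM}, see Koiso \cite{Koiso} and Oelz \cite{Oelz} for isotropic drag. Our contribution is the proof. Its starting point, that the dissipation is coercive, was used by Oelz to prove exponential straightening, and the dissipation is also the source of the global bounds in \cite{AO,ALLM}. The other tools are classical. Lemma \ref{lem:dia} is a one-dimensional form of the diamagnetic inequality \cite[Theorem 7.21]{LL}, testing with a time derivative is the usual route to smoothing for gradient flows \cite{Brezis}, and the Galerkin and weak--strong uniqueness arguments follow the pattern familiar from the Navier--Stokes equations \cite{Temam}.

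\subsection{Setup and statement of results}

Let $I=[0,1]$ and fix the drag anisotropy $\gamma\ge0$. The centerline $\X(s,t)$ and the tension $\tau(s,t)$ obey
\[
\dot\X=-\big({\bf I}+\gamma\X_s\X_s^{\rm T}\big)\big(\X_{sss}-\tau\X_s\big)_s\,,\qquad \abs{\X_s}=1\,,
\]
with no force or torque at the ends. As in \cite{MO}, we study the corresponding system for the curvature $\kappa$:
\begin{gather}
\dot\kappa=-\kappa_{ssss}+(\mc R[\kappa])_s\,,\qquad
\mc R[\kappa]=3(2+\gamma)\kappa^2\kappa_s+(2+\gamma)\tau_s\kappa+\tau\kappa_s\,,\label{eq:kappa}\\
(1+\gamma)\tau_{ss}-\kappa^2\tau=\kappa^4+\kappa_s^2-(4+3\gamma)(\kappa\kappa_s)_s\,,\label{eq:tau}\\
\kappa=\kappa_s=\tau=0\quad\text{at }s=0,1\,.\label{eq:bc}
\end{gather}

We write $\norm{\cdot}$ for the norm of $L^2(I)$, and $(\cdot,\cdot)$ for its real inner product and for the pairing of $H^{-2}$ with $H^2_0$. Let $\mc L=\partial_s^4$ with clamped boundary conditions. Its eigenvalues are $0<\lambda_1\le\lambda_2\le\cdots$, with $L^2$-orthonormal eigenfunctions $\psi_k$. A \emph{mild solution} on $[0,T]$ with datum $\kin$ is a function
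\[
\kappa\in C([0,T];L^2(I))\cap C((0,T];H^1(I))
\]
such that
\begin{equation}\label{eq:duhamel}
\kappa(t)=e^{-t\mc L}\kin+\int_0^te^{-(t-t')\mc L}\big(\mc R[\kappa(t')]\big)_s\,dt'\,,\qquad 0\le t\le T\,,
\end{equation}
where $\tau\in H^1_0$ is the weak solution of \eqref{eq:tau}. For the solution we construct, the integral converges absolutely in $L^2$. For uniqueness it is enough that \eqref{eq:duhamel} hold when paired with each $\psi_k$, even with an improper integral at $t'=0$.

\begin{theorem}[Well-posedness]\label{thm:main}
Let $\kin\in L^2(I)$ and $K=\norm{\kin}$. For every $T>0$, the system \eqref{eq:kappa}--\eqref{eq:bc} has exactly one mild solution $\kappa$ on $[0,T]$ with datum $\kin$. For $t>0$ we have $\kappa(t)\in H^2_0(I)$ and
\begin{equation}\label{eq:decay}
\norm{\kappa}+\min\{t^{1/4},1\}\norm{\kappa_s}+\min\{t^{1/2},1\}\norm{\kappa_{ss}}\le c\,e^{-\lambda_1t}\norm{\kin}\,,
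\end{equation}
where $c$ depends only on $\gamma$ and $K$ and is nondecreasing in $K$. If $\varphi$ is a mild solution with datum $\vin\in L^2(I)$, then
\begin{equation}\label{eq:lip}
\norm{\varphi(t)-\kappa(t)}\le e^{(1+\gamma)K^2/2}\norm{\vin-\kin}\,.
\end{equation}
\end{theorem}

This contains both parts of \cite[Theorem 1.1]{MO}. For the local part take $T=\frac12$. For the global part restrict to $K\le\frac12$, so that $c$ depends on $\gamma$ alone. Uniqueness holds among all mild solutions, with no weighted bound assumed near $t=0$. Since $K$ is arbitrary, \eqref{eq:decay} also gives the following.

\begin{corollary}[Straightening]
The straight filament is stable, and every filament of finite bending energy straightens at the rate $e^{-\lambda_1t}$ of the linearized equation.
\end{corollary}

\section{Well-posedness: global for all data}

\subsection{Preliminaries}

We use the norm $\norm{u_{ss}}$ on $H^2_0$. The functions $\lambda_k^{-1/2}\psi_k$ form an orthonormal basis of this space, so $\norm{r}_{H^{-2}}^2=\sum_k\lambda_k^{-1}(r,\psi_k)^2$. For $u\in H^2_0$ and $r\in H^{-2}$,
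\begin{equation}\label{eq:linear}
\lambda_1\norm{u}^2\le\norm{u_{ss}}^2\,,\qquad
\norm{u_s}^2\le\norm{u}\,\norm{u_{ss}}\,,\qquad
\norm{e^{-t\mc L}r}\le t^{-1/2}\norm{r}_{H^{-2}}\,.
\end{equation}
The second bound is an integration by parts, and the other two follow by expanding in the $\psi_k$. We also use the standard chain rule \cite[Chapter III, Lemma 1.2]{Temam}: if $u\in L^2(a,b;H^2_0)\cap C([a,b];L^2)$ and $\dot u\in L^2(a,b;H^{-2})$, then $\norm{u}^2$ is absolutely continuous with derivative $2(\dot u,u)$.

For real $\kappa$ and complex-valued $z,p,q$, define
\[
\nabla_\kappa z=z_s+i\kappa z\,,\qquad
\ip{p}{q}=(\operatorname{Re}p,\operatorname{Re}q)+(1+\gamma)(\operatorname{Im}p,\operatorname{Im}q)\,,\qquad
\norm{p}_\gamma^2=\ip{p}{p}\,.
\]
With $\beta=\sqrt{1+\gamma}$ we have $\norm{p}\le\norm{p}_\gamma\le\beta\norm{p}$. The nonlinear estimates below all rest on the next lemma, whose first inequality has a constant independent of $\kappa$.

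\begin{lemma}[Diamagnetic bound]\label{lem:dia}
Let $\kappa,\delta\in L^2(I)$ be real and let $z\in H^1_0(I;\mathbb C)$. Then $\norm{z}_{L^\infty}\le\norm{\nabla_\kappa z}_\gamma$, and consequently
\begin{equation}\label{eq:dia}
\norm{i\delta z}_\gamma\le\beta\norm{\delta}\,\norm{\nabla_\kappa z}_\gamma\,,\qquad
\norm{z_s}\le(1+\norm{\kappa})\norm{\nabla_\kappa z}_\gamma\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta(s)=\int_0^s\kappa$. Since $(e^{i\theta}z)_s=e^{i\theta}\nabla_\kappa z$ and $z(0)=0$, we have $\abs{z(s)}\le\int_0^1\abs{\nabla_\kappa z}\le\norm{\nabla_\kappa z}_\gamma$. For \eqref{eq:dia}, use $\norm{\delta z}\le\norm{\delta}\norm{z}_{L^\infty}$ and $z_s=\nabla_\kappa z-i\kappa z$.
\end{proof}

\subsection{Tension equation}

The weak form of \eqref{eq:tau} is $\mc T(\eta)=0$ for all $\eta\in H^1_0$, where
\[
\mc T(\eta)=(1+\gamma)(\tau_s,\eta_s)+(\kappa^2\tau,\eta)+(\kappa^4+\kappa_s^2,\eta)+(4+3\gamma)(\kappa\kappa_s,\eta_s)\,.
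\]
For each $\kappa\in H^1$, the Lax--Milgram lemma gives a unique solution $\tau[\kappa]\in H^1_0$. Because $H^1\subset L^\infty$, the operator and the source of this linear problem depend continuously on $\kappa\in H^1$. Hence $\tau[\cdot]:H^1\to H^1_0$ and $\mc R:H^1\to L^2$ are continuous. We need nothing quantitative about either map.

The next lemma merges the tension equation with the evolution equation.

\begin{lemma}[Force identity]\label{lem:force}
Let $\kappa,\phi\in H^2_0$ and $\tau,\eta\in H^1_0$ be real, let $\mc R$ be the expression in \eqref{eq:kappa} formed from $\kappa$ and $\tau$, and set
\[
f=\kappa_s+i(\tau+\kappa^2)\,,\qquad z=\phi_s+i\eta\,.
\]
Then $f,z\in H^1_0(I;\mathbb C)$ and
\begin{equation}\label{eq:force}
\ip{\nabla_\kappa f}{\nabla_\kappa z}=(\kappa_{ss},\phi_{ss})+(\mc R,\phi_s)+\mc T(\eta)\,.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\nabla_\kappa f=(\kappa_{ss}-\kappa^3-\kappa\tau)+i(\tau_s+3\kappa\kappa_s)\,,\qquad
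\nabla_\kappa z=(\phi_{ss}-\kappa\eta)+i(\eta_s+\kappa\phi_s)\,.
\]
After one integration by parts, the terms of the product containing $\phi$ are
\[
(\kappa_{ss},\phi_{ss})+\big((\kappa^3+\kappa\tau)_s+(1+\gamma)\kappa(\tau_s+3\kappa\kappa_s),\,\phi_s\big)=(\kappa_{ss},\phi_{ss})+(\mc R,\phi_s)\,.
\]
The terms containing $\eta$ are
\[
-(\kappa_{ss},\kappa\eta)+(\kappa^4+\kappa^2\tau,\eta)+(1+\gamma)(\tau_s+3\kappa\kappa_s,\eta_s)\,.
\]
Their sum is $\mc T(\eta)$, because $-(\kappa_{ss},\kappa\eta)=(\kappa_s^2,\eta)+(\kappa\kappa_s,\eta_s)$.
\end{proof}

Thus, at any time when $\kappa\in H^2_0$ and $\dot\kappa\in H^{-2}$, the system \eqref{eq:kappa}--\eqref{eq:bc} is equivalent to
\begin{equation}\label{eq:weak}
(\dot\kappa,\phi)+\ip{\nabla_\kappa f}{\nabla_\kappa z}=0\qquad\text{for all }z=\phi_s+i\eta\,,\quad\phi\in H^2_0\,,\ \eta\in H^1_0\,.
\end{equation}
Here $f=\kappa_s+i\sigma$, and $\sigma=\tau+\kappa^2\in H^1_0$ replaces $\tau$ as the second unknown. The point is that $f$ has the same form as the test functions $z$.

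\begin{remark}
Identify the plane with $\mathbb C$, so that $\X_s=e^{i\theta}$ with $\theta_s=\kappa$. Then $\X_{sss}-\tau\X_s=ie^{i\theta}f$. So $f$ is the internal force in the moving frame, $\nabla_\kappa$ is the arclength derivative in that frame, and $\norm{\nabla_\kappa f}_\gamma^2$ is the rate of viscous dissipation.
\end{remark}

\subsection{Evolution equation}

From now on $c$ denotes constants which depend only on $\gamma$ and $K=\norm{\kin}$ and are nondecreasing in $K$. Let $V_n=\operatorname{span}\{\psi_1,\dots,\psi_n\}$. The union of these spaces is dense in $H^2_0$, and therefore also in $H^1_0$.

\begin{lemma}[Galerkin approximations]\label{lem:galerkin}
There are smooth $\kappa^n,\sigma^n:[0,\infty)\to V_n$ such that $\kappa^n(0)$ is the $L^2$ projection of $\kin$, and $\kappa^n$ and $f^n=\kappa^n_s+i\sigma^n$ satisfy \eqref{eq:weak} for all $\phi,\eta\in V_n$. For $t>0$ and $0<\varepsilon\le1$,
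\begin{gather}
\norm{\kappa^n(t)}\le K\,,\qquad\int_0^\infty\norm{\nabla_{\kappa^n}f^n}_\gamma^2\,dt\le\frac{K^2}{2}\,,\label{eq:G1}\\
\norm{\kappa^n(t)}+\min\{t^{1/2},1\}\norm{f^n_s(t)}\le c\,e^{-\lambda_1t}K\,,\qquad
\int_\varepsilon^\infty\norm{\dot\kappa^n}^2\,dt\le\frac c\varepsilon\,.\label{eq:G2}
\end{gather}
\end{lemma}

\begin{proof}
We drop the index $n$. For given $\kappa\in V_n$, the equations \eqref{eq:weak} with $\phi=0$ are a linear system for $\sigma\in V_n$ whose coefficients are polynomial in $\kappa$. Its matrix is that of the form $\norm{\nabla_\kappa(i\sigma)}_\gamma^2$, which is positive definite by Lemma \ref{lem:dia}. So $\sigma$ is a smooth function of $\kappa$, and the equations with $\eta=0$ become a smooth ODE in $V_n$. Along its solution, let
\[
y=\norm{\kappa}\,,\qquad D=\norm{\nabla_\kappa f}_\gamma^2\,.
\]

\emph{Decay: test with $z=f$.} This gives
\begin{equation}\label{eq:energy}
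\frac12\frac{d}{dt}y^2+D=0\,,
\end{equation}
so the solution is global and \eqref{eq:G1} holds. By \eqref{eq:linear} and \eqref{eq:dia},
\begin{equation}\label{eq:coercive}
\lambda_1y^2\le\norm{\kappa_{ss}}^2\le\norm{f_s}^2\le(1+y)^2D\,.
\end{equation}
Hence, as long as $y>0$,
\[
\frac{d}{dt}\Big(\log y+2y+\frac{y^2}{2}\Big)=-\frac{(1+y)^2}{y^2}\,D\le-\lambda_1\,.
\]
As $y$ is nonincreasing, we conclude that $y(t)\le e^{2K+K^2/2}e^{-\lambda_1t}K$ for all $t\ge0$.

\emph{Smoothing: test with $z=\dot f$.} This gives $\ip{\nabla_\kappa f}{\nabla_\kappa\dot f}=-\norm{\dot\kappa}^2$. Since $\partial_t(\nabla_\kappa f)=\nabla_\kappa\dot f+i\dot\kappa f$, it follows from \eqref{eq:dia} that
\[
\frac12\dot D=-\norm{\dot\kappa}^2+\ip{\nabla_\kappa f}{i\dot\kappa f}
\le-\norm{\dot\kappa}^2+\beta\norm{\dot\kappa}D
\le-\frac12\norm{\dot\kappa}^2+\frac{\beta^2}{2}D^2\,.
\]
Because $\int_0^\infty D\le K^2/2$, Gr\"onwall's inequality yields
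\begin{equation}\label{eq:gronwall}
D(t)+\int_{t'}^t\norm{\dot\kappa}^2\le e^{\beta^2K^2/2}D(t')\,,\qquad0\le t'\le t\,.
\end{equation}
Let $h=\min\{t,1\}$. Integrating in $t'$ over $[t-h,t]$ and using \eqref{eq:energy}, we get
\[
hD(t)\le c\int_{t-h}^tD\le c\,y(t-h)^2\le c\,e^{-2\lambda_1t}K^2\,.
\]
With \eqref{eq:coercive} this proves the first bound in \eqref{eq:G2}. With \eqref{eq:gronwall} at $t'=\varepsilon$ it proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} On each interval $[\varepsilon,T]$ with $\varepsilon>0$, the bounds \eqref{eq:G2} show that the $\kappa^n$ are bounded in $H^2_0$ and equicontinuous in $L^2$. By \eqref{eq:linear} they are equicontinuous in $H^1_0$. By \eqref{eq:G1} and \eqref{eq:dia}, the $f^n$ are bounded in $L^2(0,\infty;H^1_0)$. The Arzel\`a--Ascoli theorem and weak compactness give a subsequence such that, for all $0<\varepsilon<T$,
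\begin{gather*}
\kappa^n\to\kappa\ \text{ in }C([\varepsilon,T];H^1_0)\,,\qquad
\dot\kappa^n\rightharpoonup\dot\kappa\ \text{ in }L^2(\varepsilon,T;L^2)\,,\\
f^n\rightharpoonup f=\kappa_s+i\sigma\ \text{ in }L^2(0,\infty;H^1_0)\,.
\end{gather*}
In particular $\kappa^n\to\kappa$ uniformly on $I\times[\varepsilon,T]$. So in $L^2(I\times[\varepsilon,T])$ we have $\nabla_{\kappa^n}f^n\to\nabla_\kappa f$ weakly, and $\nabla_{\kappa^n}z\to\nabla_\kappa z$ strongly for each fixed $z\in H^1_0$. We may therefore pass to the limit in \eqref{eq:weak}, integrated against a test function in time, for $\phi,\eta$ in any fixed $V_m$. By density, for almost every $t$ the identity \eqref{eq:weak} holds for all $\phi\in H^2_0$ and $\eta\in H^1_0$.

The bounds \eqref{eq:G1} and \eqref{eq:G2} pass to the limit, the pointwise bound on $f_s$ holding for almost every $t$. For every $t>0$ we have $\kappa^n(t)\rightharpoonup\kappa(t)$ in $H^2_0$, so \eqref{eq:G2} and \eqref{eq:linear} give \eqref{eq:decay}.

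For $n\ge k$, taking $z=(\psi_k)_s$ and using \eqref{eq:G1} gives $\abs{(\kappa^n(t)-\kin,\psi_k)}\le c_k\sqrt t$, with $c_k$ independent of $n$. Thus $\kappa(t)\rightharpoonup\kin$ in $L^2$ as $t\to0$. The convergence is strong because $\norm{\kappa(t)}\le\norm{\kin}$. Hence $\kappa\in C([0,\infty);L^2)\cap C((0,\infty);H^1_0)$.

It remains to check \eqref{eq:duhamel}. By Lemma \ref{lem:force}, for almost every $t$ we have $\sigma-\kappa^2=\tau[\kappa]$ and
\begin{equation}\label{eq:modes}
\frac{d}{dt}(\kappa,\psi_k)+\lambda_k(\kappa,\psi_k)=\big((\mc R[\kappa])_s,\psi_k\big)\,,\qquad k=1,2,\dots
\end{equation}
Since $\norm{\nabla_\kappa z}_\gamma\le\beta(1+K)\norm{z_s}$ for $z\in H^1_0$, the identity \eqref{eq:force} with $\eta=0$ also gives
\[
\norm{(\mc R[\kappa])_s}_{H^{-2}}\le c\norm{f_s}\le c\max\{t^{-1/2},1\}\,.
\]
By the last bound in \eqref{eq:linear}, the integral in \eqref{eq:duhamel} converges absolutely in $L^2$. Solving \eqref{eq:modes} shows that the two sides of \eqref{eq:duhamel} have the same coefficients in the basis $\{\psi_k\}$. So $\kappa$ is a mild solution on every $[0,T]$.

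\emph{Uniqueness.} Let $\varphi$ be any mild solution on $[0,T]$, with datum $\vin$, and fix $0<\varepsilon<T$. We first show that $\varphi$ satisfies \eqref{eq:weak}. Since $\mc R:H^1\to L^2$ is continuous, $r=(\mc R[\varphi])_s$ belongs to $C([\varepsilon,T];H^{-2})$. By \eqref{eq:duhamel}, the coefficients $b_k=(\varphi,\psi_k)$ satisfy $\dot b_k+\lambda_kb_k=(r,\psi_k)$ on $[\varepsilon,T]$, and so
\[
\frac{d}{dt}b_k^2+\lambda_kb_k^2\le\lambda_k^{-1}(r,\psi_k)^2\,.
\]
Integrating and summing over $k$ gives $\varphi\in L^2(\varepsilon,T;H^2_0)$, and then $\dot\varphi=r-\mc L\varphi\in L^2(\varepsilon,T;H^{-2})$. By Lemma \ref{lem:force}, $\varphi$ and $g=\varphi_s+i(\tau[\varphi]+\varphi^2)$ satisfy \eqref{eq:weak} for almost every $t\in(\varepsilon,T)$.

Now let $\delta=\varphi-\kappa$, and test the equations for both $\varphi$ and $\kappa$ with $z=g-f$, whose real part is $\delta_s$. We have
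\[
\nabla_\varphi g=\nabla_\varphi z+\nabla_\kappa f+i\delta f\,,\qquad\nabla_\kappa z=\nabla_\varphi z-i\delta z\,.
\]
Subtracting the two equations, and using the chain rule and \eqref{eq:dia}, we obtain
\begin{align*}
\frac12\frac{d}{dt}\norm{\delta}^2
&=-\ip{\nabla_\varphi g}{\nabla_\varphi z}+\ip{\nabla_\kappa f}{\nabla_\kappa z}\\
&=-\norm{\nabla_\varphi z}_\gamma^2-\ip{i\delta f}{\nabla_\varphi z}-\ip{\nabla_\kappa f}{i\delta z}\\
&\le-\norm{\nabla_\varphi z}_\gamma^2+2\beta\norm{\delta}\,\norm{\nabla_\kappa f}_\gamma\norm{\nabla_\varphi z}_\gamma
\ \le\ \beta^2\norm{\nabla_\kappa f}_\gamma^2\,\norm{\delta}^2\,.
\end{align*}
Only the dissipation of the constructed solution $\kappa$ appears on the right, and its time integral is at most $K^2/2$. Gr\"onwall's inequality therefore gives $\norm{\delta(t)}\le e^{\beta^2K^2/2}\norm{\delta(\varepsilon)}$ for $\varepsilon\le t\le T$. Letting $\varepsilon\to0$ proves \eqref{eq:lip}, and taking $\vin=\kin$ proves uniqueness.
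\end{proof}

\end{document}
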